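# Principal eigenpairs of nonlocal operators with sign-changing advection: a proof by one Neumann series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducrot, Griette and Liang classified the nonnegative eigenfunctions and eigenmeasures of a nonlocal operator on the circle whose advection has two simple zeros. There is either one normalized eigenpair or a continuum of them ending at a singular measure. We give a short, self-contained proof under the same hypotheses. Subtracting a constant from the kernel turns the normalized eigenproblem into an inhomogeneous linear equation. One Neumann series solves it, and every case of the classification follows from the resulting formula. No theorem of Perron or Krein–Rutman type is used.

## 1. Introduction

### 1.1 Setting and statement

Let $\mathbb S=\mathbb R/\mathbb Z$, $a\in C^1(\mathbb S)$ and $r\in C(\mathbb S)$, and let $K$ be continuous and strictly positive on $\mathbb S\times\mathbb S$. We study
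$$a\varphi'+r\varphi+\int_{\mathbb S}K(\cdot,y)\varphi(y)\,dy=\lambda\varphi .$$

Let $\mathcal M\supset L^1$ be the space of finite signed measures on $\mathbb S$, with the total variation norm $\|\cdot\|$. This norm is additive on nonnegative measures. For $\mu\in\mathcal M$ put, in the sense of distributions,
$$A\mu=a\mu'+r\mu=(a\mu)'+(r-a')\mu,\qquad B\mu=\int K(\cdot,y)\,\mu(dy).$$
Let $D(A)=\{u\in L^1:Au\in L^1\}$ and
$$\mathcal P_\lambda=\{\text{probability measures }\mu:\ (A+B)\mu=\lambda\mu\}.$$
The elements of $\mathcal P_\lambda\cap L^1$ automatically lie in $D(A)$. They are the *normalized principal eigenfunctions*.

We make the assumption of [DGL].

**(H)** There are points $x_0<x_1<x_0+1$ such that $a>0$ on $I_1=(x_0,x_1)$, $a<0$ on $I_2=(x_1,x_0+1)$, and $a'(x_0)>0>a'(x_1)$. The functions $r$ and $a'$ are differentiable at $x_0$ and $x_1$.

Put
$$\lambda_i=r(x_i)-a'(x_i)\quad(i=0,1),\qquad \lambda_e=\max(\lambda_0,r(x_1)).$$
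Fix $X_j\in I_j$. For $x\in I_j$ define
$$w_\lambda(x)=\exp\int_{X_j}^x\frac{\lambda-r}{a},\qquad
R_\lambda f(x)=w_\lambda(x)\int_x^{x_1}\frac{f}{a\,w_\lambda}
=\int_x^{x_1}\exp\Big(\int_x^y\frac{r-\lambda}{a}\Big)\frac{f(y)}{a(y)}\,dy. \tag{1}$$
Write $w_{\lambda,j}=w_\lambda\mathbf 1_{I_j}$. In [DGL] the numbers $\lambda_0,\lambda_1,\lambda_e$ are called $\lambda_1^0,\lambda_1^1,\lambda_1^{ext}$, and $R_\lambda B$ is called $T(\lambda)$.

**Theorem 1.** *Assume (H). For $\lambda>\lambda_e$ the operator $R_\lambda B$ is bounded on $L^1$. Its spectral radius $\kappa(\lambda)$ equals $1$ for exactly one value $\lambda^*>\lambda_e$.*

**(i)** *$\mathcal P_{\lambda^*}=\{\varphi^*\}$, where $\varphi^*\in D(A)$ is positive and is the only fixed point of $R_{\lambda^*}B$ with integral $1$. The set $\mathcal P_\lambda$ is empty if $\lambda<\lambda^*$ or $\lambda>\max(\lambda^*,\lambda_1)$. In particular, if $\lambda^*\ge\lambda_1$, then $(\lambda^*,\varphi^*)$ is the only normalized principal eigenpair, even among measures.*

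*Suppose now that $\lambda^*<\lambda_1$.*

**(ii)** *For $\lambda^*<\lambda<\lambda_1$ there is $\bar\gamma(\lambda)>0$ such that*
$$\mathcal P_\lambda=\{\varphi^{\lambda,\gamma}:0\le\gamma\le\bar\gamma(\lambda)\},$$
*a line segment of positive functions in $D(A)$. The map $(\lambda,\gamma)\mapsto\varphi^{\lambda,\gamma}\in L^1$ is continuous and injective. The function $\bar\gamma$ is continuous and tends to $0$ at both ends of $(\lambda^*,\lambda_1)$.*

**(iii)** *$\mathcal P_{\lambda_1}$ has exactly one element, $\varphi^s=u+c\,\delta_{x_1}$. Here $u>0$, $c>0$, and $(u,c)$ is the only nonnegative solution in $D(A)\times\mathbb R$ of*
$$(A+B-\lambda_1)u=-c\,K(\cdot,x_1),\qquad c+\int u=1. \tag{2}$$

**(iv)** *However $\gamma\in[0,\bar\gamma(\lambda)]$ is chosen, $\varphi^{\lambda,\gamma}\to\varphi^*$ in $L^1$ as $\lambda\downarrow\lambda^*$, and $\varphi^{\lambda,\gamma}\to\varphi^s$ weakly as measures as $\lambda\uparrow\lambda_1$.*

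### 1.2 Previous work

Coville and Hamel [CH] proved the existence of a principal eigenpair for a drift of fixed sign on an interval. The classification above is due to Ducrot, Griette and Liang. Theorem 1 contains their main results [DGL, Theorems 2.9 and 2.10] and the convergence statement of their Theorem 4.16.

Their proof estimates the resolvent of $A$ in $L^1$ and in $C^0$, and extends it to a two-parameter family of right inverses. They show that the associated operators are compact and irreducible, and apply the Jentzsch–Perron theorem and the Kingman–Kato superconvexity theorem. They then identify the eigenfunctions by comparison arguments in several cases, and treat measures separately.

I know of no other proof. Later work treats continuous eigenfunctions on compact manifolds by Krein–Rutman theory [LZZ], systems with constant velocities [He], and nonvanishing drifts [TZ]. These papers refer to [DGL] for the multiplicity result.

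### 1.3 What is new

The contribution is the proof, together with the explicit formula (7), which describes $\mathcal P_\lambda$ in all cases at once. The proof consists of one scalar ODE (Section 2) and one Neumann series (Section 3). It needs no compact operators, irreducibility, semigroups, superconvexity or touching-point comparison. The spectral radius appears only at the end, to check that our $\lambda^*$ is the number defined in [DGL]. Section 5 obtains the other two uniqueness theorems of [DGL] by the same argument.

The integrating factor in (1) and its behaviour at the zeros of $a$ are as in [DGL]; we reprove what we need. Removing a rank-one part from a positive kernel is the classical splitting device of Doeblin, Athreya–Ney [AN] and Nummelin [N]. See [CD, GD, CKO] for related approaches to Perron–Frobenius theory. The point here is that this device also captures all the non-minimal and singular eigenvectors.

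## 2. The transport equation

Put $\rho(\lambda)=\int R_\lambda1\in(0,\infty]$, and define the cone
$$H_\lambda=\begin{cases}\{c_1w_{\lambda,1}+c_2w_{\lambda,2}:\ c_1,c_2\ge0\},&\lambda<\lambda_1,\\ \{c\,\delta_{x_1}:\ c\ge0\},&\lambda=\lambda_1,\\ \{0\},&\lambda>\lambda_1.\end{cases}$$
We write $f\asymp g$ when $f/g$ lies between two positive constants.

**Lemma 2.**

**(a)** *$\rho(\lambda)<\infty$ if and only if $\lambda>\lambda_e$. For such $\lambda$, $w_{\lambda,j}\in L^1$ if and only if $\lambda<\lambda_1$.*

**(b)** *For $\lambda>\lambda_e$, the operator $R_\lambda:C(\mathbb S)\to L^1$ is bounded and positive, and it is norm-continuous and nonincreasing in $\lambda$. If $f>0$, then $R_\lambda f$ is pointwise positive and strictly decreasing in $\lambda$. Moreover $\rho(\lambda)\to\infty$ as $\lambda\downarrow\lambda_e$, and $\rho(\lambda)\to0$ as $\lambda\to\infty$.*

**(c)** *Let $\lambda\in\mathbb R$ and let $f\in C(\mathbb S)$ be strictly positive. A nonnegative $\mu\in\mathcal M$ solves $(\lambda-A)\mu=f$ if and only if $\lambda>\lambda_e$ and $\mu\in R_\lambda f+H_\lambda$.*

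*Proof.* On both arcs, $dy/a(y)$ is positive in the direction from $x$ to $x_1$. So the kernel in (1) is positive, and it decreases continuously and strictly to $0$ as $\lambda$ increases to $\infty$.

(a) Let $p_i=(\lambda-r(x_i))/a'(x_i)$. By (H), $(\lambda-r)/a=p_i/(x-x_i)+O(1)$ near $x_i$. Hence, on either side of $x_i$ in $\mathbb S$,
$$w_\lambda\asymp|x-x_i|^{p_i},\qquad |a|\asymp|x-x_i| .$$
The integral defining $R_\lambda1$ therefore converges exactly when $p_1<0$, that is, when $\lambda>r(x_1)$. In that case, at small distance $s$ from $x_1$ and from $x_0$ respectively,
$$R_\lambda1\asymp s^{p_1}\int_0^st^{-1-p_1}dt=\frac1{|p_1|},\qquad R_\lambda1\asymp s^{p_0}\int_s^1t^{-1-p_0}dt .$$
The integral of the last expression over $0<s<1$ is $\int_0^1t^{-1-p_0}\int_0^ts^{p_0}\,ds\,dt$. It is finite exactly when $p_0>-1$, that is, when $\lambda>\lambda_0$. This proves the first claim. For $\lambda>\lambda_e$, the function $w_{\lambda,j}$ is integrable exactly when $p_1>-1$, that is, when $\lambda<\lambda_1$.

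(b) Positivity and monotonicity follow from those of the kernel, as do the identities
$$\|R_\lambda\|=\rho(\lambda),\qquad\|R_\lambda-R_{\lambda'}\|=|\rho(\lambda)-\rho(\lambda')|.$$
By dominated convergence, $\rho$ is continuous on $(\lambda_e,\infty)$ and tends to $0$ at $\infty$. By monotone convergence, $\rho(\lambda)\to\rho(\lambda_e)=\infty$ as $\lambda\downarrow\lambda_e$.

(c) Let $\mu\ge0$ be a solution. On $I_j$, where $a$ and $w_\lambda$ are $C^1$ and do not vanish, the equation reads
$$(\mu/w_\lambda)'=-f/(aw_\lambda).$$
So on $I_j$, $\mu/w_\lambda$ is a nonnegative $C^1$ function that decreases as $x$ moves towards $x_1$. It has a limit $c_j\ge0$ there. Integrating, and allowing for atoms at the two remaining points, we get
$$\mu=u+m_0\delta_{x_0}+m_1\delta_{x_1},\qquad u=R_\lambda f+c_1w_{\lambda,1}+c_2w_{\lambda,2},\qquad c_j,m_i\ge0. \tag{3}$$
Since $f\asymp1$, part (a) shows that (3) has finite mass exactly when $\lambda>\lambda_e$ and, if $\lambda\ge\lambda_1$, also $c_1=c_2=0$.

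It remains to decide which finite measures of the form (3) solve the equation on the whole circle. On each arc, $(au)'=(\lambda-r+a')u-f$ is integrable, so $au$ has one-sided limits at $x_0$ and $x_1$. These limits vanish, because $u$ is integrable while $1/|a|$ is not integrable on either side of $x_i$. Thus $au$ has no jumps, and $(\lambda-A)u=f$ on all of $\mathbb S$.

Finally, $a\delta_{x_i}=0$ gives $A\delta_{x_i}=\lambda_i\delta_{x_i}$. So (3) is a solution exactly when $m_i(\lambda-\lambda_i)=0$ for $i=0,1$. As $\lambda>\lambda_0$, this says that $m_0=0$, and that $m_1=0$ unless $\lambda=\lambda_1$. ∎

## 3. One formula for all eigenmeasures

Let $k=\min K>0$ and $B_0\mu=\int(K(\cdot,y)-k)\,\mu(dy)$. For $\lambda>\lambda_e$ put
$$Q_\lambda=R_\lambda B_0,\qquad g_\lambda=kR_\lambda1,\qquad F(\lambda)=\sum_{n\ge0}\|Q_\lambda^ng_\lambda\|\in(0,\infty].$$
Then $Q_\lambda$ is a positive operator on $\mathcal M$ with range in $L^1$, and
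$$R_\lambda B\mu=Q_\lambda\mu+\mu(\mathbb S)\,g_\lambda. \tag{4}$$
By Lemma 2(b), $Q_\lambda$ and $g_\lambda$ are norm-continuous and nonincreasing in $\lambda$.

With $C=(\max K)/k$ we have the pointwise bound $|Q_\lambda\mu|\le C\|\mu\|\,g_\lambda$. Applying $Q_\lambda^n$ gives the key estimate
$$\|Q_\lambda^{n+1}\|\le C\,\|Q_\lambda^ng_\lambda\|\qquad(n\ge0). \tag{5}$$

**Lemma 3.** *There is $\lambda^*>\lambda_e$ such that $F>1$ on $(\lambda_e,\lambda^*)$, $F(\lambda^*)=1$, and $F<1$ on $(\lambda^*,\infty)$. For $\lambda\ge\lambda^*$ the series*
$$G_\lambda=\sum_{n\ge0}Q_\lambda^n=(I-Q_\lambda)^{-1}$$
*converges in operator norm, its sum is continuous in $\lambda$, and $F(\lambda)=\|G_\lambda g_\lambda\|$.*

*Proof.* Suppose $F(\lambda)<\infty$. By (5), $\|Q_\lambda^N\|<1$ for some $N\ge1$, and this persists in a neighbourhood of $\lambda$. There the Neumann series converges, $G$ is continuous by continuity of inversion, and $F=\|Gg\|$ is finite and continuous.

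At a point where $F=\infty$, the map $F$ into $(0,\infty]$ is also continuous, because it is the supremum of its continuous partial sums.

Each term of $F$ is nonincreasing in $\lambda$, and the first term $\|g_\lambda\|=k\rho(\lambda)$ is strictly decreasing. So $F$ is nonincreasing, and strictly decreasing where it is finite. As $\lambda\downarrow\lambda_e$ we have $F\ge k\rho\to\infty$. As $\lambda\to\infty$ we have $\|Q_\lambda\|\le C\|g_\lambda\|\to0$, so $F\le\|g_\lambda\|/(1-\|Q_\lambda\|)\to0$. The intermediate value theorem gives $\lambda^*$. ∎

From now on $\lambda^*$ denotes this number. We check at the end of Section 4 that it is the unique root of $\kappa=1$.

**Proposition 4.** *$\mathcal P_\lambda$ is empty for $\lambda<\lambda^*$. For $\lambda\ge\lambda^*$ it consists of the probability measures that satisfy*
$$\mu=Q_\lambda\mu+g_\lambda+h\quad\text{for some }h\in H_\lambda, \tag{6}$$
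*and explicitly*
$$\boxed{\ \mathcal P_\lambda=\big\{\,G_\lambda(g_\lambda+h):\ h\in H_\lambda,\ \ \|G_\lambda h\|=1-F(\lambda)\,\big\}.\ } \tag{7}$$

*Proof.* Let $\mu$ be a probability measure. Then $f=B\mu$ is continuous and $f\ge k$. By Lemma 2(c) and (4), $\mu\in\mathcal P_\lambda$ if and only if $\lambda>\lambda_e$ and (6) holds.

If (6) holds, then $\mu\ge g_\lambda+Q_\lambda\mu$. Iterating gives $\mu\ge\sum_{n\le N}Q_\lambda^ng_\lambda$ for every $N$. Hence $F(\lambda)\le1$, that is, $\lambda\ge\lambda^*$.

For $\lambda\ge\lambda^*$, equation (6) is equivalent to $\mu=G_\lambda(g_\lambda+h)$. For every $h\in H_\lambda$ this measure is nonnegative and has mass $F(\lambda)+\|G_\lambda h\|$. This proves (7). ∎

## 4. Proof of Theorem 1

For $h\ge0$, the difference $G_\lambda h-h=Q_\lambda G_\lambda h$ is a nonnegative $L^1$ function. So each measure in (7) is $h$ plus an $L^1$ function that is at least $g_\lambda>0$. Also $\|G_\lambda h\|\ge\|h\|$.

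**Proof of (i).** At $\lambda=\lambda^*$ the constraint in (7) forces $h=0$. Hence $\mathcal P_{\lambda^*}=\{\varphi^*\}$ with $\varphi^*=G_{\lambda^*}g_{\lambda^*}$. By (4), this is the only fixed point of $R_{\lambda^*}B$ with integral $1$.

If $\lambda>\max(\lambda^*,\lambda_1)$, then $H_\lambda=\{0\}$ while $1-F(\lambda)>0$, so $\mathcal P_\lambda$ is empty. The case $\lambda<\lambda^*$ is in Proposition 4.

**Proof of (ii).** Put $n_j(\lambda)=\|G_\lambda w_{\lambda,j}\|>0$. The constraint in (7) is $c_1n_1+c_2n_2=1-F(\lambda)$, with $c_1,c_2\ge0$. Taking $\gamma=c_1$ as the parameter, we obtain
$$\bar\gamma(\lambda)=\frac{1-F(\lambda)}{n_1(\lambda)}>0,\qquad
\varphi^{\lambda,\gamma}=G_\lambda\Big(g_\lambda+\gamma\,w_{\lambda,1}+(\bar\gamma-\gamma)\frac{n_1}{n_2}\,w_{\lambda,2}\Big).$$

For $\alpha\le\lambda\le\beta$ we have $w_\lambda\le w_\alpha+w_\beta$. So $\lambda\mapsto w_{\lambda,j}\in L^1$ is continuous on $(\lambda_e,\lambda_1)$, by dominated convergence. Both formulas are therefore continuous for $\lambda\in[\lambda^*,\lambda_1)$. At $\lambda^*$ they give $\bar\gamma=0$ and $\varphi^{\lambda^*,0}=\varphi^*$.

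As $\lambda\uparrow\lambda_1$, Fatou's lemma and Lemma 2(a) give $\|w_{\lambda,1}\|\to\infty$. Hence $\bar\gamma(\lambda)\le1/\|w_{\lambda,1}\|\to0$.

The parametrization is injective. Indeed, a nonzero eigenvector determines its eigenvalue $\lambda$, and it then determines $\gamma$ because $G_\lambda$ is injective.

**Proof of (iii).** At $\lambda=\lambda_1$ we have $h=c\,\delta_{x_1}$, and the constraint has the single solution
$$c=\frac{1-F(\lambda_1)}{\|G_{\lambda_1}\delta_{x_1}\|}>0 .$$
So $\mathcal P_{\lambda_1}=\{u+c\,\delta_{x_1}\}$ with $0<u\in L^1$.

Recall that $A\delta_{x_1}=\lambda_1\delta_{x_1}$ and $B\delta_{x_1}=K(\cdot,x_1)$. Thus, for any nonnegative pair $(u,c)\in L^1\times\mathbb R$, the condition $u+c\,\delta_{x_1}\in\mathcal P_{\lambda_1}$ is exactly (2). Moreover (2) implies $u\in D(A)$.

**Proof of (iv).** The limit at $\lambda^*$ follows from the continuity proved in (ii). For the other limit, note that the eigenvalue equation says
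$$\int\Big(-(a\psi)'+(r-\lambda)\psi+\int K(x,\cdot)\psi(x)\,dx\Big)\,d\mu=0\qquad\text{for all }\psi\in C^\infty(\mathbb S).$$
The integrand is continuous. So every weak limit point of $\varphi^{\lambda,\gamma}$ as $\lambda\uparrow\lambda_1$ lies in $\mathcal P_{\lambda_1}=\{\varphi^s\}$. The probability measures on $\mathbb S$ are weakly compact, and convergence follows.

**The number $\lambda^*$ is the unique root of $\kappa=1$.** This is the Collatz–Wielandt argument. By Lemma 2(b), $R_\lambda B$ is bounded on $L^1$, and $S_\lambda=BR_\lambda$ is bounded and positive on $C(\mathbb S)$. They are products of the same two operators in opposite orders, so both have spectral radius $\kappa(\lambda)$.

The function $f=B\varphi^*\ge k$ satisfies $S_{\lambda^*}f=f$. By Lemma 2(b) and $K>0$, the continuous function $S_\lambda f/f$ is everywhere greater than $1$ if $\lambda<\lambda^*$, and everywhere less than $1$ if $\lambda>\lambda^*$.

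Let $\alpha$ and $\beta$ be its minimum and maximum. Then $\alpha^nf\le S_\lambda^nf\le\beta^nf$. Since $\|S_\lambda^n\|=\|S_\lambda^n1\|_\infty$ and $f\asymp1$, Gelfand's formula gives $\alpha\le\kappa(\lambda)\le\beta$. Hence $\kappa(\lambda)$ is $>1$, $=1$ or $<1$ according as $\lambda<\lambda^*$, $\lambda=\lambda^*$ or $\lambda>\lambda^*$.

This completes the proof of Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1. It recovers further statements of [DGL].

### 5.1 The parameter used in [DGL]

In [DGL, Theorem 4.12], an eigenfunction $\varphi$ is labelled by the number $\gamma_1$ in the identity
$$\varphi=R_\lambda B\varphi+\sum_{j=1,2}\gamma_j\,(R_\lambda B\varphi)(X_j)\,w_{\lambda,j}.$$
Comparison with (6) gives $\gamma_1=\gamma/\ell_\lambda(\gamma)$, where $\ell_\lambda(\gamma)=(R_\lambda B\varphi^{\lambda,\gamma})(X_1)$.

The function $\ell_\lambda(\gamma)$ is jointly continuous, affine in $\gamma$, and at least $g_{\lambda_1}(X_1)>0$. So $\partial_\gamma\gamma_1=\ell_\lambda(0)/\ell_\lambda(\gamma)^2>0$ and $\gamma_1\le\gamma/g_{\lambda_1}(X_1)$. Thus (ii) also holds with the parameter $\gamma_1$, including both limits of its upper endpoint.

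### 5.2 The function $\varphi^*$ is continuous if $\lambda^*>r(x_0)$

With $f=B\varphi^*$, formula (1) gives $\varphi^*=N/D$, where $N=\int_x^{x_1}f/(aw_{\lambda^*})$ and $D=1/w_{\lambda^*}$. Near each $x_i$ we have $N'/D'=f/(\lambda^*-r)$.

At $x_1$ both $N$ and $D$ tend to $0$, because $p_1<0$. At $x_0$ we have $D\to\infty$, because $p_0>0$. By L'Hôpital's rule, $\varphi^*$ tends to $f(x_i)/(\lambda^*-r(x_i))$ from both sides of $x_i$.

### 5.3 Advection of one sign

The following contains [DGL, Theorems 2.3 and 2.12].

**Theorem 5.** *Replace (H) by one of the following.*

1. *$a>0$ on $\mathbb S$. Put $\lambda_e=\int_0^1(r/a)\big/\int_0^1(1/a)$, and use (1) on $\mathbb R$ with $x_1=+\infty$.*
2. *$a>0$ on $(0,1)$, while $a(x)\asymp x^2$ and $r(x)=r(0)+O(|x|)$ near $0$. Put $\lambda_e=r(0)$, and use (1) on $(0,1)$ with $x_1=1$.*

*Then there is exactly one pair $(\lambda,\mu)$ with $\mu\in\mathcal P_\lambda$. The measure $\mu$ is a positive function in $D(A)$, and $\lambda$ is the unique root of $\kappa=1$ in $(\lambda_e,\infty)$.*

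*Proof.* Section 3 and the identification of $\lambda^*$ use only Lemma 2(b) and (c). By (7), it suffices to prove these with $H_\lambda=\{0\}$. The proof of (b) applies as soon as we know that $\rho(\lambda)<\infty$ exactly for $\lambda>\lambda_e$.

*Case 1.* We have $w_\lambda(x+1)=q\,w_\lambda(x)$, where $q=\exp\int_0^1(\lambda-r)/a$. So for periodic continuous $f>0$, the function $R_\lambda f$ is finite exactly when $q>1$, that is, when $\lambda>\lambda_e$. It is then a periodic $C^1$ solution of $(\lambda-A)u=f$.

As in (3), any nonnegative solution equals $R_\lambda f+cw_\lambda$ with $c\ge0$. This forces $q>1$, and periodicity then forces $c=0$.

*Case 2.* Let $\lambda=r(0)$. The exponent in (1) is uniformly bounded for small $x>0$ and $x<y<2x$. Hence $R_\lambda1(x)\ge c\int_x^{2x}y^{-2}dy=c/(2x)$ for some $c>0$. By monotonicity, $\rho=\infty$ for all $\lambda\le r(0)$.

Let $\lambda>r(0)$ and $\eta=(\lambda-r(0))/2$. Then $(r-\lambda)/a\le M-\eta/a$ on $(0,1)$ for some $M\ge0$. Consequently
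$$R_\lambda1\le e^M/\eta,\qquad w_\lambda(x)\ge e^{-M}\exp\Big(\eta\int_{X_1}^x\frac1a\Big)\quad(x>X_1).$$
So $\rho(\lambda)<\infty$, while $w_\lambda$ grows exponentially in $1/(1-x)$ and is not integrable. Finally $A\delta_0=r(0)\delta_0$, which excludes an atom at $0$ when $\lambda>r(0)$. The proof of Lemma 2(c) now gives that statement with $H_\lambda=\{0\}$. ∎
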